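\documentclass[11pt, leqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lipschitz estimates without barriers]{Global Lipschitz estimates for the Monge--Amp\`ere eigenfunctions without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Le's theorem that, on any bounded convex domain in $\R^n$, convex solutions of $\det D^2u=M|u|^p$ with zero boundary values are globally Lipschitz when $p>n-2$. We apply the Aleksandrov estimate in dyadic slabs and sum a geometric series. No barrier, comparison principle or regularity theory is used. Partial sums of the same series give the sharp boundary estimates for $0\leq p\leq n-2$.
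\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Motivations}
This note concerns the boundary behavior of nonzero convex Aleksandrov solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{eq}
\det D^2u=M|u|^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega.
\end{equation}
Here $M>0$, and the bounded convex domain $\Omega\subset\R^n$ $(n\geq2)$ may have corners and flat sides.

\medskip
For $p=n$, the solutions of \eqref{eq} are the Monge--Amp\`ere eigenfunctions of $\Omega$. Lions \cite{Ln} constructed them on smooth, uniformly convex domains, and Tso \cite{Tso} expressed the eigenvalue of such a domain as the infimum of a Rayleigh quotient over Lipschitz convex functions. Le \cite{LSNS} solved the eigenvalue problem on all bounded convex domains. He later proved in \cite{LAFST} that the solutions of \eqref{eq} are globally Lipschitz for every $p>n-2$, and deduced Tso's formula and global $W^{2,1}$ estimates in this generality.

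\medskip
The proofs of the Lipschitz estimate and of its variants that we know all depend on explicit subsolutions.
\begin{enumerate}
\item[$\bullet$] In \cite{LAFST}, the solution is compared with $x_n^a(|x'|^2+A)-Bx_n$, whose convexity and Hessian determinant are checked by computation. Since the right-hand side of \eqref{eq} is decreasing in $u$, the classical comparison principle does not apply directly. A comparison principle for subcritical equations is proved for this purpose, and it is applied with the help of the interior smoothness of $u$.

\item[$\bullet$] Le \cite[Theorem 1.5]{LVar} and Nie \cite{Nie} have since proved versions of the subcritical comparison principle that need no smoothness. Nie combines it with barriers of the same type to obtain finite slopes along faces of any dimension, in the optimal range of exponents.

\item[$\bullet$] Gu \cite{Gu} allows a weight $\dist(\cdot,\p\Omega)^{-\alpha}$ in \eqref{eq}. His Lipschitz estimate comes from an iteration that invokes Le's estimates for the unweighted equation.
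\end{enumerate}
Our purpose is to show that convexity and the definition of the Monge--Amp\`ere measure are enough.

\subsection{Main results}
We give a new proof of the following theorem, which is \cite[Theorem 1.1]{LAFST}.

\begin{thm}[Global Lipschitz estimates]\label{main}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded convex domain, $p>n-2$ and $M>0$. Suppose that $u\in C(\overline\Omega)$ is convex, nonzero, and vanishes on $\p\Omega$.
\begin{enumerate}
\item[(i)] If $\det D^2u=M|u|^p$ in $\Omega$, then
\[|u|\leq C(n,p,|\Omega|,\diam(\Omega))\,\|u\|_{L^\infty(\Omega)}\dist(\cdot,\p\Omega)\quad\text{in }\Omega.\]
\item[(ii)] If $\det D^2u\leq M[\dist(\cdot,\p\Omega)]^p$ in $\Omega$, then
\[|u|\leq C(n,p,\diam(\Omega))\,M^{1/n}\dist(\cdot,\p\Omega)\quad\text{in }\Omega.\]
\end{enumerate}
In both cases, $u$ is Lipschitz on $\overline\Omega$.
\end{thm}

In \cite{LAFST}, two further barriers are used to treat $p<n-2$ and $p=n-2$; see Proposition 2.2 and Theorem 1.5(i) there. The argument for Theorem \ref{main} also covers these cases.

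\begin{prop}[Estimates at and below the threshold]\label{low}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded convex domain, $0\leq p\leq n-2$ and $M>0$. Suppose that $u\in C(\overline\Omega)$ is convex, vanishes on $\p\Omega$, and satisfies $\det D^2u\leq M|u|^p$ in $\Omega$. Then, for $z\in\Omega$ and $d=\dist(z,\p\Omega)$,
\[|u(z)|\leq C(n,p,M,\diam(\Omega))\times
\begin{cases}
d\,(1+|\log d|)^{n/2}&\text{if }p=n-2,\\
d^{\frac{2}{n-p}}&\text{if }p<n-2.
\end{cases}\]
\end{prop}

For $p>0$, the lower bounds of Gu \cite{Gu} show that both rates are attained near a flat side of $\Omega$.

\subsection{On the proofs}
Place $\Omega$ in the half-space $\{x_n>0\}$ and suppose that $\det D^2u\lesssim x_n^p$. If $u\geq-\sigma x_n$ above the height $t$, then $u+\sigma x_n$ is nonnegative on the boundary of $\Omega\cap\{x_n<t\}$. This set has volume $O(t)$ and Monge--Amp\`ere mass $O(t^{p+1})$, so the Aleksandrov estimate gives $u+\sigma x_n\geq-Ct^{(p+2)/n}$. Hence the linear lower bound extends down to the height $t/2$ if we increase $\sigma$ by $2Ct^{(p+2-n)/n}$. These increments are summable over dyadic $t$ exactly when $p>n-2$. This proves part (ii).

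\medskip
For part (i), we keep the hyperplane $\{x_n=0\}$ at a positive distance from $\Omega$, so that $L=\sup_\Omega|u|/x_n$ is automatically finite. When $p<n$, the previous argument then gives $L\leq CL^{p/n}$, which bounds $L$. This inequality replaces the subcritical comparison principle.

\medskip
Several ingredients are borrowed. The two lemmas of Section \ref{sec2} are known, and we prove them to keep the note self-contained. Correcting a linear function from one scale to the next is a familiar method in boundary estimates for uniformly elliptic equations; see, for instance, \cite{LU,LW}. Playing the homogeneities $p$ and $n$ against each other also underlies Tso's uniqueness theorem \cite[Proposition 4.1]{Tso} and the comparison principles mentioned above. The reduction of large exponents to $n-1$ is taken from \cite{LAFST}. Finally, Gu \cite{Gu} obtains his lower bounds by a related device: he subtracts a supporting plane and estimates the Monge--Amp\`ere mass of a small cylinder.

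\medskip
We write $|E|$ for the Lebesgue measure of $E\subset\R^n$, and $e_1,\dots,e_n$ for the coordinate vectors. For a convex function $u$ on $\Omega$, the set $\p u(x)$ consists of the slopes of its supporting planes at $x$. The Monge--Amp\`ere measure of $u$ is
\[\mu_u(E)=|\p u(E)|,\qquad\text{where }\p u(E)=\bigcup_{x\in E}\p u(x).\]
A relation between $\det D^2u$ and a function $f$ means the same relation between the measures $\mu_u$ and $f\,dx$. Note that $\p u(x)$ depends only on the values of $u$ near $x$, and that adding a linear function to $u$ does not change $\mu_u$. A convex function that vanishes on $\p\Omega$ satisfies $|u|=-u$.

\medskip
Section \ref{sec2} contains two volume estimates for $\p u$. Theorem \ref{main} is proved in Section \ref{sec3}, and Proposition \ref{low} in Section \ref{sec4}.

\section{Two volume estimates for the subdifferential}\label{sec2}

The first lemma is a form of the classical Aleksandrov estimate; compare \cite[Theorem 1.4.2]{G}.

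\begin{lem}[Aleksandrov estimate in a box]\label{box}
Let $G$ be an open convex subset of a box $Q=\prod_{i=1}^n(0,l_i)$. If $w\in C(\overline G)$ is convex and $w\geq0$ on $\p G$, then
\[w\geq-\frac n2\big(|Q|\,\mu_w(G)\big)^{1/n}\quad\text{in }G.\]
\end{lem}

\begin{proof}
Suppose that $w(y)=-h<0$ at some $y\in G$. Let $\xi\in\R^n$ satisfy $|\xi_i|<h/(nl_i)$ for all $i$. The function $w(x)-\xi\cdot(x-y)$ is greater than $-h$ on $\p G$ and equal to $-h$ at $y$. It therefore attains its minimum in $G$, which means that $\xi\in\p w(G)$. These $\xi$ fill a set of volume $(2h/n)^n/|Q|$, so $(2h/n)^n\leq|Q|\,\mu_w(G)$.
\end{proof}

The second lemma serves only to put the constant in Theorem \ref{main}(i) in the stated form. A sharper version is contained in \cite[Lemma 3.1(iii)]{LSNS}.

\begin{lem}[Bound for the coefficient]\label{coef}
Let $p>0$, and let $u\in C(\overline\Omega)$ be a convex solution of \eqref{eq} with $\|u\|_{L^\infty(\Omega)}=1$. Then $M\leq C(n,p,|\Omega|,\diam(\Omega))$.
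\end{lem}

\begin{proof}
Put $D=\diam(\Omega)$ and $r=|\Omega|/(2^{n+2}nD^{n-1})$, and choose $x_0\in\Omega$ with $u(x_0)=-1$. By convexity, $u\leq-1/2$ on $(x_0+\Omega)/2$. Let $E$ be the set of $x\in(x_0+\Omega)/2$ for which all $2n$ points $x\pm re_i$ lie in $\Omega$. Each of these $2n$ conditions removes a length at most $r$ from every chord of $\Omega$ parallel to $e_i$, hence a volume at most $rD^{n-1}$. Thus
\[|E|\geq2^{-n}|\Omega|-2nrD^{n-1}=2^{-n-1}|\Omega|.\]
If $x\in E$ and $\xi\in\p u(x)$, then $\pm r\xi_i\leq u(x\pm re_i)-u(x)\leq1$ for all $i$. Consequently, $2^{-p}M|E|\leq\mu_u(E)\leq(2/r)^n$, which bounds $M$.
\end{proof}

\section{Linear bounds and global Lipschitz estimates}\label{sec3}

The next lemma is the main step.

\begin{lem}[Linear bounds above dyadic heights]\label{slab}
Let $\Omega\subset(0,H)^n$ be a convex domain, $p\geq0$ and $\Lambda>0$. Let $u\in C(\overline\Omega)$ be convex, with
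\[\det D^2u\leq\Lambda x_n^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega.\]
For integers $k\geq0$, set
\[t_k=2^{-k}H,\qquad\sigma_k=n\Lambda^{1/n}H^{1+p/n}\sum_{0\leq j<k}2^{-j\e},\qquad\text{where }\e=\frac{p+2-n}{n}.\]
Then
\begin{equation}\label{ind}
|u|\leq\sigma_kx_n\quad\text{in }\Omega\cap\{x_n\geq t_k\}.
\end{equation}
In particular, if $p>n-2$, then
\begin{equation}\label{lin}
|u|\leq K_p\Lambda^{1/n}x_n\quad\text{in }\Omega,\qquad\text{where }K_p=\frac{nH^{1+p/n}}{1-2^{-\e}}.
\end{equation}
\end{lem}

\begin{proof}
For $k=0$, the set in \eqref{ind} is empty. Assume that \eqref{ind} holds for some $k$, and let
\[w=u+\sigma_kx_n,\qquad G=\Omega\cap\{x_n<t_k\},\qquad Q=(0,H)^{n-1}\times(0,t_k).\]
Then $w\geq0$ on $\p\Omega$ and on $\Omega\setminus G$, hence on $\p G$. Moreover, $G\subset Q$ and $\mu_w(G)=\mu_u(G)\leq\Lambda t_k^p|Q|$. Lemma \ref{box} gives
\[w\geq-\frac n2\Lambda^{1/n}t_k^{p/n}(H^{n-1}t_k)^{2/n}=-(\sigma_{k+1}-\sigma_k)\,t_{k+1}\]
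in $G$, and therefore in all of $\Omega$. At points where $x_n\geq t_{k+1}$, this implies $u\geq-\sigma_{k+1}x_n$, which is \eqref{ind} for $k+1$.

If $p>n-2$, then $\e>0$, so $\sigma_k\leq K_p\Lambda^{1/n}$ for all $k$. Since $t_k\to0$, we obtain \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z\in\Omega$, and put $d=\dist(z,\p\Omega)$ and $H=2\diam(\Omega)$. Take a supporting hyperplane of $\Omega$ at a boundary point nearest to $z$. After a rigid motion, this hyperplane is $\{x_n=d\}$ and
\begin{equation}\label{coord}
\Omega\subset(0,H)^n\cap\{x_n>d\},\qquad z_n=2d.
\end{equation}

We begin with (ii). Since $\dist(x,\p\Omega)\leq x_n$ in $\Omega$, estimate \eqref{lin} applies with $\Lambda=M$. It gives $|u(z)|\leq2K_pM^{1/n}d$, as required.

\medskip
We turn to (i). Dividing $u$ by its maximum norm only changes $M$, and the constant in (i) does not involve $M$. We may thus assume that $\|u\|_{L^\infty(\Omega)}=1$. Let
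\[q=\min\{p,n-1\}\in(n-2,n),\qquad L=\sup_\Omega\frac{|u|}{x_n}.\]
By \eqref{coord}, we have $0<L\leq1/d<\infty$. Furthermore,
\[\det D^2u\leq M|u|^q\leq ML^qx_n^q\quad\text{in }\Omega.\]
Applying \eqref{lin} with the exponent $q$ and $\Lambda=ML^q$, we find $L\leq K_qM^{1/n}L^{q/n}$. As $q<n$, it follows that
\[|u(z)|\leq2Ld\leq2\,(K_q^nM)^{\frac1{n-q}}\,d.\]
Together with Lemma \ref{coef}, this proves the estimate in (i).

\medskip
In both cases we now have $|u|\leq A\dist(\cdot,\p\Omega)$ for a constant $A$. If $\xi\in\p u(z)$ is nonzero, then $z+d\xi/|\xi|\in\overline\Omega$, so
\[d|\xi|\leq u(z+d\xi/|\xi|)-u(z)\leq|u(z)|\leq Ad.\]
Thus every supporting plane of $u$ has slope at most $A$, and $u$ is $A$-Lipschitz on $\overline\Omega$.
\end{proof}

\section{Exponents at and below the threshold}\label{sec4}

When $p\leq n-2$, the series in Lemma \ref{slab} diverges. In the coordinates \eqref{coord}, however, finitely many steps of the induction already cover $\Omega$.

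\begin{proof}[Proof of Proposition \ref{low}]
We may assume that $u$ is nonzero. Choose coordinates as in \eqref{coord}, and let $L=\sup_\Omega|u|/x_n\in(0,\infty)$, so that $\det D^2u\leq ML^px_n^p$. Let $k$ be the least integer with $2^{-k}H\leq d$. Then $\Omega\subset\{x_n\geq t_k\}$ and $2^k<2H/d$. By \eqref{ind},
\[L\leq nM^{1/n}H^{1+p/n}L^{p/n}S,\qquad\text{where }S=\sum_{0\leq j<k}2^{-j\e}.\]
Hence, with constants $C$ depending only on $n,p,M$ and $H$,
\[|u(z)|\leq2Ld\leq Cd\,S^{\frac n{n-p}}.\]
If $p=n-2$, then $S=k\leq C(1+|\log d|)$ and $n/(n-p)=n/2$. If $p<n-2$, then $\e<0$, so $S\leq C2^{-k\e}\leq Cd^{\e}$, and $1+n\e/(n-p)=2/(n-p)$. This gives both estimates.
\end{proof}

\end{document}
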